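\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\Rm}{\mathcal R}
\newcommand{\bN}{\mathbf N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\pt}{\slashed\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

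\title{A short proof of the nonradial stability\\ of expanding Goldreich--Weber stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Goldreich--Weber stars are homologous solutions of the mass-critical Euler--Poisson system with a vacuum free boundary. Had\v zi\'c, Jang and Lam proved that the stars expanding at the rate $t$ are nonlinearly stable. They also proved that the stars expanding at the rate $t^{2/3}$, for small values of the parameter, are stable under irrotational perturbations with the same momentum and energy. We give a short proof of both theorems, with the same hypotheses and norms, starting from the same local existence theory.

One weighted energy inequality serves both cases. For linear expansion it only has to be integrated over a finite interval. For self-similar expansion it reduces the problem to the decay of the velocity in a weighted $L^2$ space, and the coercivity of the linearised operator is needed at that level alone.
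\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Euler--Poisson system}

An isolated gaseous star with density $\rho\ge0$, velocity $\mathbf u$ and pressure $\rho^{4/3}$ obeys
\begin{equation}\label{EP}
\partial_t\rho+\dv(\rho\mathbf u)=0,\qquad
\rho(\partial_t+\mathbf u\cdot\nabla)\mathbf u+\nabla\rho^{4/3}+\rho\nabla\K\rho=0
\qquad\text{in }\{\rho>0\}\subset\R^3,
\end{equation}
where $\K\rho=-|x|^{-1}*\rho$, so that $\Delta\K\rho=4\pi\rho$. The boundary of the star moves with the gas. It is a physical vacuum boundary, which means that $\rho^{1/3}$ vanishes there like the distance. The flow conserves the mass $M=\int\rho$, the momentum and the energy, the last two being
\[
\mathbf W=\int\rho\mathbf u\,dx,\qquad
E=\int\Big(\tfrac12\rho|\mathbf u|^2+3\rho^{4/3}+\tfrac12\rho\K\rho\Big)dx.
\]
The exponent $\frac43$ is called mass-critical because the scaling symmetry of \eqref{EP} preserves $M$.

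\subsection{Goldreich--Weber stars}

Let $B\subset\R^3$ be the ball of radius $R$ about the origin. The pair $\rho=\lambda^{-3}w^3(x/\lambda)$, $\mathbf u=\dot\lambda x/\lambda$ solves \eqref{EP} if, for some constant $\delta$,
\begin{equation}\label{GW}
\lambda^2\ddot\lambda=\delta,\qquad 4\nabla w+\nabla\K w^3+\delta x=0\quad\text{in }B.
\end{equation}
We normalise $\lambda(0)=1$ and write $\dot\lambda(0)=\lambda_1$. These solutions were found by Goldreich and Weber \cite{GW}, and the following facts about them are known \cite{Mak,FL,HJ1}. There is $\tilde\delta<0$ such that each $\delta>\tilde\delta$ has a radial profile $w=w_\delta\in C^\infty(\bar B)$, positive in $B$, with $w(R)=0>w'(R)$. In particular $w\sim R-|x|$, and we set $w=0$ outside $B$. As $\delta\to0$, $w_\delta$ converges uniformly to the Lane--Emden profile $w_0$. There are two expanding families.
\begin{itemize}
\item \emph{Self-similar expansion.} Here $\tilde\delta<\delta<0$ and $\lambda_1=\sqrt{2|\delta|}$. Then $\lambda=(1+\frac32\lambda_1t)^{2/3}$, $\mathbf W=0$ and $E=0$.
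\item \emph{Linear expansion.} Here either $\delta>0$, or $\tilde\delta<\delta\le0$ and $\lambda_1>\sqrt{2|\delta|}$. Then $\lambda$ has a positive lower bound and $\dot\lambda$ has a positive limit.
\end{itemize}

\subsection{Main results and review}

We reprove the two main theorems of Had\v zi\'c, Jang and Lam \cite{HJL}.

\begin{theorem}[Informal statement]\label{inf1}
For small $|\delta|$, a self-similarly expanding star is nonlinearly stable under irrotational perturbations that keep its momentum and energy.
\end{theorem}

\begin{theorem}[Informal statement]\label{inf2}
Every linearly expanding star is nonlinearly stable under all small perturbations.
\end{theorem}

The precise versions are Theorem~\ref{main1} with Corollary~\ref{cor}, and Theorem~\ref{main2}.

Radial stability was proved by Had\v zi\'c and Jang \cite{HJ1}. Expanding affine flows without gravity are treated in \cite{HJ2,SS}, and gravity is added as a perturbation in \cite{HJ3}. Radial analogues for elastic and viscous stars have appeared recently \cite{JL,Cao}. We know of no proof of Theorems~\ref{inf1} and~\ref{inf2} other than that of \cite{HJL}. There, the linearised operator is analysed in spherical harmonics, and its coercivity is carried through all temporal and angular derivatives. The estimates are closed by a triple induction, with different energies near the boundary and near the origin. The linearly expanding case has its own set of estimates.

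The present proof is shorter for four reasons.
\begin{enumerate}
\item Both families are written in the same time variable, and one energy inequality, valid on the whole ball, covers both. For linear expansion this time ranges over a bounded interval, so Gr\"onwall's lemma suffices.
\item For self-similar expansion we differentiate only once in time. At top order, gravity is a compact perturbation and its sign plays no role. The conservation laws and the linearised operator enter only through an $L^2$ estimate, and the energy constraint becomes an exact scalar ODE.
\item Coercivity follows from one elementary identity, used twice at $\delta=0$.
\item All nonlinear bounds for gravity follow from one statement: the force is a smooth map between two Hilbert spaces.
\end{enumerate}

Most of the tools have earlier sources. The weighted spaces, and the principle that each normal derivative raises the weight, are due to Jang and Masmoudi \cite{JM}. Mixed Cartesian and angular derivatives are used in \cite{SS,Ze}. Estimating gravity through angular derivatives of its kernel and a div--curl system comes from \cite{GL,HJ3}, and the finiteness of the rescaled time is noted in \cite{HJ3}. Coupling a high-order damping inequality to low-order decay is standard for relaxation systems \cite{MZ}. The nonradial half of Proposition~\ref{gap} follows the proof of the Antonov--Lebovitz theorem by Aly and P\'erez \cite{AP}; see also \cite{JMak}. Its radial half is the factorisation behind the radial operator of \cite{HJ1}. Identity \eqref{good} is an instance of Alinhac's good unknown, used for physical vacuum in \cite{IT}. The formulation of the problem, the four unstable modes, and the use of the constraints and of irrotationality to obtain coercivity are taken from \cite{HJL}.

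Like \cite{HJL}, we take local well-posedness as known (Theorems~\ref{lwp1} and~\ref{lwp2}). None of the estimates of that paper is used.

Section~\ref{S2} sets up the equation and proves the common energy inequality. Sections~\ref{S3} and~\ref{S4} treat the two families. The appendix contains the facts about weighted spaces.

\section{Notation and preliminary lemmas}\label{S2}

Fix a star $(\lambda,w)$. Label the particles of the perturbed gas by $x\in B$ so that the mass element is $w^3dx$, and write their positions as $\lambda\xi$ with $\xi=x+\theta$. For both families define the time $s$ by $ds=\lambda^{-3/2}dt$, $s(0)=0$, and put
\[
v=\partial_s\theta,\qquad F=\nabla\xi=(\partial_k\xi^i)_{ik},\qquad J=\det F,\qquad \mu=\frac{\partial_s\lambda}{2\lambda}=\tfrac12\lambda^{1/2}\dot\lambda .
\]
The velocity is $\lambda^{-1/2}(v+2\mu\xi)$ and the density is $\lambda^{-3}w^3/J$. System \eqref{EP} becomes
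\begin{equation}\label{eq}
\partial_sv+\mu v+\bN(\theta)=0,\qquad
\bN(\theta)=\delta\xi+w^{-3}\dv\big(w^4J^{-1/3}F^{-T}\big)+\Gamma(\theta),
\end{equation}
where the divergence acts on rows and
\[
\Gamma(\theta)(x)=\int_Bk\big(\xi(x)-\xi(z)\big)w^3(z)\,dz,\qquad k(y)=y/|y|^3 .
\]
By \eqref{GW}, $\bN(0)=0$. Hence $\bN=\delta\theta+\bP+\bG$ with
\[
\bP(\theta)=-\D_0\Sigma(\nabla\theta),\qquad \bG(\theta)=\Gamma(\theta)-\Gamma(0),
\]
where, for matrices $S$ and integers $j\ge0$,
\[
\Sigma(S)=\Id-\det(\Id+S)^{-1/3}(\Id+S)^{-T},\qquad
\D_jS=w^{-3-j}\dv(w^{4+j}S)=w\dv S+(4+j)S\nabla w .
\]
The Piola identity $\dv(JF^{-T})=0$ and the chain rule give
\begin{equation}\label{grad}
\bP=F^{-T}\nabla h-4\nabla w,\quad \Gamma=F^{-T}\nabla\Phi,\qquad
h=4wJ^{-1/3},\quad \Phi(x)=-\int_B\frac{w^3(z)\,dz}{|\xi(x)-\xi(z)|}.
\end{equation}
We write $\Curl f=\nabla f-(\nabla f)^T$ and $\bL=\bN'(0)$. Constants may depend on the star and on the number of derivatives. They never depend on time or on the small parameter $\epsilon$.

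\paragraph{Derivatives.}
Let $\pt_i=(e_i\times x)\cdot\nabla$, and let $\Omega_i$ be the Lie derivative of tensors along $e_i\times x$. Thus $\Omega_i=\pt_i$ on scalars, and $\Omega_if=\pt_if-e_i\times f$ on vectors. These operators obey the Leibniz rule, commute with $\nabla$, $\dv$ and $\K$, and annihilate $w$, $x$ and isotropic constant tensors. For a multi-index $\gamma$ and a word $\Omega^\beta$ of length $|\beta|$ in the $\Omega_i$, set
\[
I=(\gamma,\beta),\qquad D^I=\partial^\gamma\Omega^\beta,\qquad |I|=|\gamma|+|\beta|,\qquad j=j(I)=|\gamma|,\qquad f_I=D^If.
\]
The components of $\pt_if_I$ are linear combinations of those of the $f_K$ with $|K|\le|I|+1$ and $j(K)=j(I)$. Since $w$ is smooth and radial,
\begin{equation}\label{swap}
|(\partial_lw\,\partial_k-\partial_kw\,\partial_l)g|\lesssim|\pt g|.
\end{equation}

\paragraph{Norms.}
Let $\ip fg_k=\int_Bf\cdot g\,w^kdx$, with norm $\|\cdot\|_k$. Define
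\begin{gather*}
\|f\|_{X_k^m}^2=\sum_{|I|\le m}\|f_I\|_{k+j}^2,\qquad X^m=X^m_3,\\
\|f\|_{Y^m}^2=\|f\|_{X^m}^2+\|\nabla f\|_{X_4^m}^2,\qquad
\|f\|_{T^m}^2=\sum_{|\beta|\le m}\|\Omega^\beta f\|_3^2 .
\end{gather*}
Then $X^{m+1}\subset Y^m\subset X^m$, and
\begin{equation}\label{split}
\|f\|_{X^{m+1}}\sim\|f\|_{Y^m}+\sum_{|\beta|=m+1}\|\Omega^\beta f\|_3 .
\end{equation}
The norms of \cite{HJL} are built from the sums
\begin{equation}\label{theirs}
\sum_{b+|\beta|\le m}\|(r\partial_r)^b\pt^\beta f\|_{k+b}+\sum_{c\le m}\|\nabla^cf\|_{k+2c},\qquad r=|x|.
\end{equation}
This expression is equivalent to $\|f\|_{X_k^m}$. Indeed, on $\{r\le R/2\}$ both are $H^m$ norms. On $\{r\ge R/2\}$ each $\partial_i$ is a smooth combination of $r\partial_r$ and the $\pt_l$, so the first sum is equivalent to our norm there. The second sum matters only in the interior, and its weights may be replaced by any powers that are at least $k+c$.

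In Lemma~\ref{time} we also use the spaces $\mathbb X^m,\mathbb Y^m$ obtained by adding $\partial_s$ to the list $\Omega_1,\Omega_2,\Omega_3$. Thus $\|f\|_{\mathbb X^m}\sim\sum_{a\le m}\|\partial_s^af\|_{X^{m-a}}$, and likewise for $\mathbb Y^m$. An element of these spaces is a list of time derivatives at one fixed time, and nonlinear maps act on such lists by the chain rule. The operator $\partial_s$ has all the algebraic properties of $\Omega_i$ that we use. Therefore Lemmas~\ref{hodge}--\ref{pressure} and~\ref{prod} hold in these spaces too, with the same proofs.

\subsection{The gravity term}

\begin{lemma}[Hodge-type bound]\label{hodge}
For $l\ge1$ and $f\in X^l$,
\[
\|f\|_{X^l}\lesssim\|\dv f\|_{X_4^{l-1}}+\|\Curl f\|_{X_4^{l-1}}+\|f\|_{T^l}.
\]
\end{lemma}

\begin{proof}
By density (Lemma~\ref{dense}) we may take $f$ smooth on $\bar B$. For any vector field $g$,
\[
|\nabla g|^2-\tfrac12|\Curl g|^2-(\dv g)^2=\partial_k(g^i\partial_ig^k)-\partial_i(g^i\partial_kg^k).
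\]
Integrate against $w^{4+j}$. The right side gives $-(4+j)\int w^{3+j}g^i(\partial_kw\,\partial_i-\partial_iw\,\partial_k)g^k$, so by \eqref{swap}
\[
\|\nabla g\|_{4+j}^2\lesssim\|\dv g\|_{4+j}^2+\|\Curl g\|_{4+j}^2+\|g\|_{3+j}\|\pt g\|_{3+j}.
\]
Take $g=f_I$ with $|I|\le l-1$ and induct on $j(I)$.
\end{proof}

\begin{lemma}\label{gravity}
For $m\ge20$, $\bG$ is a smooth map from a neighbourhood of $0$ in $Y^m$ into $X^m$. Its derivative
\begin{equation}\label{Glin}
\bG'(0)f=(f\cdot\nabla)\nabla\K w^3-\nabla\K\dv(w^3f)
\end{equation}
is bounded on $X^l$ for every $l\ge0$.
\end{lemma}

\begin{proof}
\emph{Angular derivatives.} We first take all fields smooth on $\bar B$. By Lemma~\ref{prod} we may assume $|\nabla\theta|\le\frac12$, so that $|\xi(x)-\xi(z)|\ge\frac12|x-z|$. The derivatives of $\Gamma$ with respect to $\theta$ are
\[
\Gamma^{(p)}(\theta)[f_1,\dots,f_p](x)=\int_Bk^{(p)}\big(\xi(x)-\xi(z)\big)\big[f_1(x)-f_1(z),\dots,f_p(x)-f_p(z)\big]w^3(z)\,dz .
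\]
Put $x_t=(1-t)x+tz$. As $R-|x|$ is concave, $w(x_t)\gtrsim(1-t)w(x)+tw(z)$. Considering $t\le\frac12$ and $t\ge\frac12$ in turn, we get $w(x)^{3/2}w(z)^3\lesssim t^{-1/2}w(x_t)^2$. Hence
\[
w(x)^{3/2}\int_B\frac{|f(x)-f(z)|}{|x-z|^3}w^3(z)\,dz
\lesssim\int_0^1\int_{|y|\le2R}\big(w^2|\nabla f|\big)(x+ty)\frac{dy}{|y|^2}\frac{dt}{\sqrt t}.
\]
Since $|k^{(p)}(y)|\lesssim_p|y|^{-2-p}$, Minkowski's inequality gives, for $p\ge1$,
\begin{equation}\label{kernel}
\|\Gamma^{(p)}(\theta)[f_1,\dots,f_p]\|_3\lesssim_p\|\nabla f_1\|_4\prod_{i\ge2}\|\nabla f_i\|_{L^\infty}.
\end{equation}
The map $\Gamma$ commutes with the action $\theta\mapsto O^T\theta(O\,\cdot)$ of rotations. Differentiating in $O$ yields
\[
\Omega\,\Gamma^{(p)}(\theta)[f_1,\dots,f_p]=\Gamma^{(p+1)}(\theta)[\Omega\theta,f_1,\dots,f_p]+\sum_i\Gamma^{(p)}(\theta)[f_1,\dots,\Omega f_i,\dots,f_p].
\]
After at most $m$ such steps, at most one argument in each term carries more than $m/2$ derivatives. Use that one as $f_1$ in \eqref{kernel}, and Lemma~\ref{prod} for the others. This gives $\|\Gamma^{(p)}(\theta)[f_1,\dots,f_p]\|_{T^m}\lesssim_p\prod\|f_i\|_{Y^m}$, uniformly for small $\theta\in Y^m$. By Taylor's formula and density, $\Gamma$ is smooth as a map into $T^m$.

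\emph{All derivatives.} Define $\Lambda_\theta:X^m\to X_4^{m-1}\times X_4^{m-1}\times T^m$ by
\[
\Lambda_\theta H=\big(\tr(\nabla HF^{-1}),\ \nabla HF^{-1}-(\nabla HF^{-1})^T,\ H\big).
\]
Since $X_4^{m-1}$ is an algebra, $\Lambda_\theta$ depends smoothly on $\theta\in Y^m$ in operator norm. By Lemma~\ref{hodge}, $\Lambda_0$ has a bounded left inverse $\Lambda^\dagger$. The field $\Gamma$ is the Eulerian gradient of a Newtonian potential, so
\begin{equation}\label{divcurl}
\Lambda_\theta\Gamma(\theta)=\big(4\pi w^3/J,\ 0,\ \Gamma(\theta)\big).
\end{equation}
If $\theta$ is smooth on $\bar B$, then so is $\Gamma(\theta)$. Indeed, it is smooth in $B$ by interior regularity, and its angular derivatives are bounded by the formulas above. Near $\partial B$, the first two equations in \eqref{divcurl} can be solved for $\partial_r\Gamma$ in terms of $\pt\Gamma$, which bounds the remaining derivatives. For such $\theta$ we may therefore write
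\[
\Gamma(\theta)=(\Lambda^\dagger\Lambda_\theta)^{-1}\Lambda^\dagger\big(4\pi w^3/J,\ 0,\ \Gamma(\theta)\big).
\]
By the first step, the right side is a smooth map from a neighbourhood of $0$ in $Y^m$ into $X^m$. The identity extends to that neighbourhood by density.

\emph{The linear part.} Displacing the particles by $f$ changes the density by $-\dv(w^3f)$ to first order, which gives \eqref{Glin}. Its first term is multiplication by a smooth matrix. For smooth $f$, the field $H=\nabla\K\dv(w^3f)$ has $\Curl H=0$ and $\dv H=4\pi\dv(w^3f)$, and it is smooth on $\bar B$ as above. Plancherel's theorem gives $\|\Omega^\beta H\|_{L^2}\le4\pi\|w^3\Omega^\beta f\|_{L^2}$. Now apply Lemma~\ref{hodge}.
\end{proof}

\subsection{The pressure term}

Put $\A=\Sigma'(\nabla\theta)$ and $\A_0=\Sigma'(0)$. The matrix $\Sigma(S)-\Id$ is the gradient of $3\det(\Id+S)^{-1/3}$, so $\A$ is a symmetric operator on matrices. Also $\A_0S=S^T+\frac13(\tr S)\Id$. Hence $\A_0$ commutes with $D^I$, and
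\begin{equation}\label{ell}
\A_0\nabla f:\nabla f\ge|\nabla f|^2-\tfrac12|\Curl f|^2 .
\end{equation}

\begin{lemma}\label{pressure}
The commutator $\mathcal C_I=D^I\D_0S-\D_jD^IS$ satisfies
\begin{equation}\label{comm}
\|\mathcal C_I\|_{3+j}\lesssim\sum_{|K|\le|I|,\ j(K)<j}\|D^KS\|_{4+j(K)} .
\end{equation}
Moreover $\bL:Y^l\to X^{l-1}$ is bounded for $l\ge1$. For $m\ge20$ and small $\theta\in Y^m$,
\begin{equation}\label{quad}
\|\bN'(\theta)f-\bL f\|_{X^{m-1}}\lesssim\|\theta\|_{Y^m}\|f\|_{Y^m}.
\end{equation}
\end{lemma}

\begin{proof}
The $\Omega_i$ commute with $\D_0$, so we may take $D^I=\partial^\gamma$. Up to terms with at most $j-1$ derivatives on $S$,
\[
\partial^\gamma(\D_0S)_i=w\,\partial_k\partial^\gamma S_{ik}+4\partial_kw\,\partial^\gamma S_{ik}+\sum_l\gamma_l\,\partial_lw\,\partial_k\partial^{\gamma-e_l}S_{ik}.
\]
Replace $\partial_lw\,\partial_k$ by $\partial_kw\,\partial_l$ in the last sum. The right side becomes $(\D_j\partial^\gamma S)_i$. By \eqref{swap}, the error involves one angular and $j-1$ Cartesian derivatives of $S$. This proves \eqref{comm}.

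By \eqref{hardy}, $\|\D_jS\|_{3+j}\lesssim\|\nabla S\|_{5+j}+\|S\|_{4+j}$. With \eqref{comm}, this shows that $\D_0:X_4^l\to X^{l-1}$ is bounded. The function $\Sigma$ is analytic near $0$, so it acts analytically near $0$ in the algebra $X_4^m$. Thus $\bP$ is smooth near $0$ from $Y^m$ to $X^{m-1}$. The remaining claims follow from Lemma~\ref{gravity}.
\end{proof}

\subsection{The vorticity}

Set
\[
\omega[f]=\Curl(F^Tf)=F^T\nabla f-(\nabla f)^TF .
\]
Since $\omega[\xi]=0$, the flow is irrotational exactly when $\omega[v]=0$. By \eqref{eq} and \eqref{grad},
\[
(\partial_s+\mu)(F^Tv)=\nabla\big(\tfrac12|v|^2-\tfrac\delta2|\xi|^2-h-\Phi\big).
\]
Taking the curl gives Cauchy's formula
\begin{equation}\label{cauchy}
\omega[v](s)=\lambda^{-1/2}\omega_0,\qquad \omega_0:=\omega[v](0).
\end{equation}

\subsection{The energy inequality}

\begin{proposition}\label{energy}
Let $m\ge20$ and let $\theta$ solve \eqref{eq}. Consider either of the cases
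\[
\textup{(a)}\ \ f=\theta,\ \nu=0;\qquad\qquad
\textup{(b)}\ \ \mu\text{ is a positive constant},\ f=v,\ \nu=\mu/2 .
\]
Put $\N=\|f\|_{Y^m}+\|\partial_sf\|_{X^m}$, and assume $\|\theta\|_{Y^m}+\N\lesssim\epsilon$ with $\epsilon$ small. For $|I|\le m$ let
\[
p_I=\partial_sf_I+\nu f_I,\qquad d_I^2=\|p_I\|_{3+j}^2+\|\nabla f_I\|_{4+j}^2 .
\]
Then there are functions $\E_I(s)$ such that
\begin{gather}
d_I^2-\tfrac12\|\Curl f_I\|_{4+j}^2-C\epsilon\N^2\le\E_I\le C\N^2,\label{Eequiv}\\
\E_I'+2\nu\E_I+2(\mu-2\nu)\|p_I\|_{3+j}^2\le Cd_I\Big(\sum_{j(K)<j}d_K+\|f\|_{X^m}\Big)+C\epsilon\N^2 .\label{Eineq}
\end{gather}
\end{proposition}

\begin{proof}
In both cases $\partial_s^2f+\mu\partial_sf-\D_0S=b$, where
\[
\text{(a)}\ \ S=\Sigma(\nabla\theta),\ \ b=-\delta\theta-\bG(\theta);\qquad
\text{(b)}\ \ S=\A\nabla v,\ \ b=-\delta v-\bG'(\theta)v .
\]
Lemma~\ref{gravity} gives $\|b\|_{X^m}\lesssim\|f\|_{X^m}+\epsilon\N$. The quantity $\partial_sS-\A\nabla\partial_sf$ vanishes in case (a) and equals $\Sigma''(\nabla\theta)[\nabla v,\nabla v]$ in case (b). So Lemma~\ref{prod} gives
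\[
\|S-\A_0\nabla f\|_{X_4^m}+\|\partial_sS-\A\nabla\partial_sf\|_{X_4^m}\lesssim\epsilon\N,\qquad
\|\A-\A_0\|_{X_4^m}+\|\partial_s\A\|_{L^\infty}\lesssim\epsilon .
\]
Write $D^IS=\A\nabla f_I+\Rm_I$. Then
\begin{align*}
\Rm_I&=D^I(S-\A_0\nabla f)-(\A-\A_0)\nabla f_I,\\
\partial_s\Rm_I&=D^I(\partial_sS-\A\nabla\partial_sf)+[D^I,\A-\A_0]\nabla\partial_sf-(\partial_s\A)\nabla f_I .
\end{align*}
Since $\|\nabla\partial_sf\|_{X_4^{m-1}}\lesssim\N$, the commutator bound \eqref{kp} shows that
\[
\|\Rm_I\|_{4+j}+\|\partial_s\Rm_I\|_{4+j}\lesssim\epsilon\N.
\]
In particular \eqref{comm} becomes $\|\mathcal C_I\|_{3+j}\lesssim\sum_{j(K)<j}d_K+\epsilon\N$. Define
\[
\E_I=\|p_I\|_{3+j}^2+\ip{\A\nabla f_I+2\Rm_I}{\nabla f_I}_{4+j}.
\]
Then \eqref{Eequiv} follows from \eqref{ell}. Applying $D^I$ to the equation, we find
\[
\partial_sp_I+(\mu-\nu)p_I-\D_j(\A\nabla f_I+\Rm_I)=D^Ib+\mathcal C_I+\nu(\mu-\nu)f_I .
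\]
Pair this with $p_I$ in $\ip\cdot\cdot_{3+j}$, and use $-\ip{\D_jS}g_{3+j}=\ip S{\nabla g}_{4+j}$ and the symmetry of $\A$:
\begin{align*}
\tfrac12\E_I'+\nu\E_I+(\mu-2\nu)\|p_I\|_{3+j}^2
&=\ip{D^Ib+\mathcal C_I+\nu(\mu-\nu)f_I}{p_I}_{3+j}\\
&\quad+\ip{\tfrac12(\partial_s\A)\nabla f_I+\partial_s\Rm_I+\nu\Rm_I}{\nabla f_I}_{4+j}.
\end{align*}
The bounds above now give \eqref{Eineq}.

The pairing needs no extra regularity. By Lemma~\ref{dense}, $f_I$ is an admissible test function. Both $\A$ and $\Rm_I$ are Lipschitz in $s$, in $L^\infty$ and $\|\cdot\|_{4+j}$ respectively. Mollification in $s$ and Friedrichs' lemma therefore give the identity in the sense of distributions in $s$, as in \cite[Ch.~3, \S8]{LM}.
\end{proof}

All differential inequalities below are meant in this sense. They give bounds between almost every pair of times. These extend to every final time by weak lower semicontinuity, and to the initial time by the bound in the local existence theorem.

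\section{Stability of self-similarly expanding stars}\label{S3}

\subsection{Formulation and statement of the result}

In this section $\mu=\lambda_1/2$ is a positive constant, $\delta=-2\mu^2$, and $s\in[0,\infty)$. Fix $n\ge21$, put $m=n-1$, and let
\[
E_n=\sum_{a=0}^m\Big(\|\partial_s^av\|_{Y^{m-a}}^2+\|\partial_s^{a+1}v\|_{X^{m-a}}^2\Big),\qquad Z_n=\|\theta\|_{X^n}.
\]
By \eqref{theirs}, these are equivalent to the quantities with the same names in \cite[\S3.1.3]{HJL}. At $s=0$ the time derivatives are computed from \eqref{eq}. The momentum and energy are
\begin{equation}\label{WE}
\mathbf W=\lambda^{-1/2}\int_B(v+2\mu\xi)w^3,\qquad
E=\lambda^{-1}\Big(\tfrac12\|v+2\mu\xi\|_3^2+U\Big),
\end{equation}
where $U=\int_B(3w^4J^{-1/3}+\frac12w^3\Phi)$.

\begin{theorem}\label{main1}
Let $n\ge21$. There is $\delta^*\in[\tilde\delta,0)$ such that for each $\delta\in(\delta^*,0)$ the following holds with some $\epsilon_0,c,C>0$. Suppose that the data $(\theta(0),v(0))$ satisfy
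\[
E_n(0)+Z_n(0)^2\le\epsilon_0,\qquad \mathbf W=0,\qquad E=0,\qquad \omega_0=0 .
\]
Then \eqref{eq} has a solution for all $s\ge0$, unique among solutions with finite $E_n+Z_n^2$, and
\begin{equation}\label{concl}
e^{cs}E_n(s)+Z_n(s)^2\le C\big(E_n(0)+Z_n(0)^2\big).
\end{equation}
\end{theorem}

The three momentum conditions can be removed by allowing the star to move.

\begin{corollary}\label{cor}
Let $n$ and $\delta$ be as above. Let $(\tilde\theta(0),\tilde v(0))$ be irrotational data with momentum $\mathbf W$ and energy $|\mathbf W|^2/(2M)$, and put $\mathbf p=\mathbf W/M$. Suppose that $E_n+Z_n^2\le\epsilon_0$ for the data $(\tilde\theta(0),\tilde v(0)-\mathbf p)$. Then the solution $\tilde\theta$ is global and unique, and $\theta=\tilde\theta-\mathbf p\,t/\lambda$ satisfies \eqref{concl}.
\end{corollary}

\begin{proof}
The substitution is a Galilean change of frame. It preserves \eqref{eq} and the vorticity, and makes the momentum and the energy zero.
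\end{proof}

\paragraph{Local well-posedness.}
The local theory for a physical vacuum is due to \cite{CS,JM}, and gravity is incorporated in \cite{GL,HJ3}. We use it in the form adopted in \cite[\S3.1.3]{HJL}, with the usual uniform existence time for small data.

\begin{theorem}[Local well-posedness]\label{lwp1}
Let $n\ge21$. There are $\epsilon_1,T,C_0>0$ such that data with $E_n(0)+Z_n(0)^2\le\epsilon_1$ have a solution on $[0,T]$, unique among solutions with finite $E_n+Z_n^2$. On that interval, $E_n+Z_n^2\le C_0(E_n(0)+Z_n(0)^2)$.
\end{theorem}

\paragraph{Proof strategy.}
We consider a solution with $\mathbf W=0$, $E=0$ and $\omega_0=0$, on an interval $[0,s_1]$ where
\begin{equation}\label{boot}
E_n+Z_n^2\le\epsilon^2 .
\end{equation}
The main quantity is $\N=\|v\|_{Y^m}+\|\partial_sv\|_{X^m}$. Proposition~\ref{low} shows that $\|v\|_3^2$ is damped, up to an error $\epsilon\N^2$. Proposition~\ref{high} shows that $\N^2$ is damped, up to an error $\|v\|_3^2$. Together they give exponential decay of $\N$, and the rest of $E_n+Z_n^2$ is then recovered from the equation. The smallness of $|\delta|$ is used only in Proposition~\ref{gap}.

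\subsection{Linearisation and coercivity}

Put $a=F^{-T}\nabla h$. The variation of $h$ in the direction $f$ is $\dot h=-\frac13h\tr(\nabla fF^{-1})$. By \eqref{grad},
\[
F^T\bP'(\theta)f=\nabla\dot h-(\nabla f)^Ta=\nabla(\dot h-f\cdot a)+(\nabla a)^Tf .
\]
Since $w^3=Jh^3/64$, the Piola identity gives $\dv(w^3F^{-1}f)=\frac34w^2J^{1/3}(f\cdot a-\dot h)$. Hence
\begin{equation}\label{good}
F^T\bP'(\theta)f=-\tfrac43\nabla\Big(J^{-1/3}w^{-2}\dv(w^3F^{-1}f)\Big)+(\nabla a)^Tf .
\end{equation}
At $\theta=0$ we have $a=4\nabla w$. Adding \eqref{Glin} and using \eqref{GW}, we obtain
\[
\bL f=-\nabla\big(\tfrac43w^{-2}g+\K g\big),\qquad g=\dv(w^3f).
\]
For $f\in Y^1$ we have $g/w\in L^2(B)$ by \eqref{hardy}. Thus $\bL$ is symmetric on $Y^1$ for $\ip\cdot\cdot_3$, and
\[
\ip{\bL f}f_3=Q(g):=\int_B\Big(\tfrac43w^{-2}g^2+g\K g\Big).
\]
The field $\bN-\delta\xi$ in \eqref{eq} is unchanged when a constant is added to $\xi$. It is homogeneous of degree $-2$ in $\xi$, and equals $-\delta x$ at $\xi=x$. Therefore
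\begin{equation}\label{eig}
\bL e_i=\delta e_i,\qquad \bL x=3\delta x .
\end{equation}

\begin{proposition}\label{gap}
If $|\delta|$ is small, and $f\in Y^1$ is orthogonal to $e_1,e_2,e_3,x$ for $\ip\cdot\cdot_3$, then
\[
\ip{\bL f}f_3\gtrsim\int_Bw^{-2}|\dv(w^3f)|^2 .
\]
\end{proposition}

\begin{proof}
The hypothesis gives
\begin{equation}\label{mom}
\int g=0,\qquad\int g\,x=0,\qquad\int g\,|x|^2=0 .
\end{equation}
As a form in $g/w\in L^2(B)$, $Q$ is given by the operator $\frac43+w\K w$, and $w\K w$ is compact. This operator is norm continuous at $\delta=0$. So is the orthogonal projection onto the subspace \eqref{mom}, which is the complement of the span of $w$, $wx^i$ and $w|x|^2$. It therefore suffices to show, \emph{for $\delta=0$}, that $Q(g)>0$ whenever $0\ne g\in wL^2(B)$ satisfies \eqref{mom}.

Averaging over rotations commutes with $w$ and $\K$ and preserves \eqref{mom}. So we may treat separately radial $g$ and $g$ with zero spherical means. In both cases we use the following identity. If $y>0$ and $(py')'=-qy$, then
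\begin{equation}\label{jacobi}
p\phi'^2-q\phi^2=py^2\big((\phi/y)'\big)^2+\big(py'\phi^2/y\big)' .
\end{equation}

\emph{Radial $g$.} Let $\phi(r)=\int_0^rg(\tau)\tau^2d\tau$, so that $\phi(R)=0$ and $\partial_r\K g=4\pi\phi/r^2$. Since $\int g\K g=-\frac1{4\pi}\int_{\R^3}|\nabla\K g|^2$,
\[
Q(g)=\frac{16\pi}3\int_0^R\Big(\frac{\phi'^2}{w^2r^2}-\frac{3\pi\phi^2}{r^2}\Big)dr .
\]
Take $p=(wr)^{-2}$, $q=3\pi/r^2$ and $y=r^3w^3$. As $\Delta w=-\pi w^3$, we have $(py')'=3(w+rw')'=-3\pi rw^3=-qy$. By Cauchy--Schwarz, $\phi^2=o(r^3)$ at $0$ and $\phi^2=o(w^3)$ at $R$, so the last term in \eqref{jacobi} integrates to zero. Hence $Q(g)\ge0$, with equality only if $\phi=cy$, that is, $g=c\dv(w^3x)$. In that case $\int g|x|^2=-2c\int w^3|x|^2$, which forces $c=0$.

\emph{Zero spherical means.} Let $\phi=\K g$. It is bounded, is $O(1/r)$ at infinity, and has zero spherical means. From $\frac43w^{-2}g^2+2g\phi\ge-\frac34w^2\phi^2$ and the Poincar\'e inequality on $S^2$,
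\[
4\pi Q(g)\ge\int_{\R^3}\big(|\nabla\phi|^2-3\pi w^2\phi^2\big)
\ge\int_{S^2}\int_0^\infty\Big(r^2(\partial_r\phi)^2-(3\pi w^2r^2-2)\phi^2\Big)dr\,dS .
\]
Take $p=r^2$, $q=3\pi w^2r^2-2$ and $y=\partial_r\K w^3$, which is positive on $(0,\infty)$ and equals $-4w'$ on $(0,R)$. Differentiating $\Delta\K w^3=4\pi w^3$ in $r$ gives $(py')'=-qy$. Since $ry'/y$ is bounded, the last term in \eqref{jacobi} again integrates to zero. Hence $Q(g)\ge0$. If equality holds, then $\phi/y$ is independent of $r$ and is extremal for the Poincar\'e inequality, so it is the restriction of a linear function to $S^2$. Thus $\phi=e\cdot\nabla\K w^3$ and $g=e\cdot\nabla w^3$ for some $e\in\R^3$. Then $\int gx=-Me$, which forces $e=0$.
\end{proof}

This fixes $\delta^*$. From now on $\delta\in(\delta^*,0)$.

\subsection{Momentum, energy and irrotationality}

\begin{lemma}\label{odes}
If $\mathbf W=0$ and $E=0$, then
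\[
\frac d{ds}\ip v{e_i}_3=-2\mu\ip v{e_i}_3,\qquad
\frac d{ds}\ip v\xi_3=-3\mu\ip v\xi_3+\tfrac12\|v\|_3^2 .
\]
\end{lemma}

\begin{proof}
The first identity is the derivative of $\ip{v+2\mu\xi}{e_i}_3=0$. The second is the virial identity. Integrating by parts in the pressure term and symmetrising the gravity term, we get $\ip{\bN-\delta\xi}\xi_3=-U$. Pair \eqref{eq} with $\xi$, and use $\delta=-2\mu^2$ and \eqref{WE}:
\[
\ip{\partial_sv}\xi_3+\mu\ip v\xi_3-2\mu^2\|\xi\|_3^2=U=-\tfrac12\|v\|_3^2-2\mu\ip v\xi_3-2\mu^2\|\xi\|_3^2 .
\]
Finally add $\ip v{\partial_s\xi}_3=\|v\|_3^2$ to both sides.
\end{proof}

\begin{proposition}\label{low}
Under \eqref{boot} there is a function $\F(s)$ with
\[
c\|v\|_3^2-C\epsilon\N^2\le\F\le C\N^2,\qquad \F'\le-c\|v\|_3^2+C\epsilon\N^2 .
\]
\end{proposition}

\begin{proof}
Let $u$ be the orthogonal projection of $v$, for $\ip\cdot\cdot_3$, onto the complement of $e_1,e_2,e_3,x$. By \eqref{eig} the projection commutes with $\bL$. Differentiating \eqref{eq} and using \eqref{quad}, we get
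\[
\partial_s^2u+\mu\partial_su+\bL u=b,\qquad\|b\|_3\lesssim\epsilon\N .
\]
With $\nu=\mu/2$, put
\[
\F=\|\partial_su+\nu u\|_3^2+\nu^2\|u\|_3^2+\ip{\bL u}u_3+\sum_i\ip v{e_i}_3^2+\ip v\xi_3^2 .
\]
The first three terms have derivative $-\mu\|\partial_su\|_3^2-\mu\ip{\bL u}u_3+2\ip b{\partial_su+\nu u}_3$. Let $\F_0$ be the sum of the last three terms. By Proposition~\ref{gap} and Lemma~\ref{odes},
\[
0\le\F_0\le\F\lesssim\N^2,\qquad\F'\le-\mu\F_0+C\epsilon\N^2 .
\]
It remains to show that $\|v\|_3^2\lesssim\F_0+\epsilon\N^2$. By \eqref{cauchy}, $F^Tv=v+(\nabla\theta)^Tv$ is a gradient. So are $e_i$ and $x$. Hence $\|u-\nabla\vartheta\|_3\lesssim\epsilon\N$ for some $\vartheta$. Lemma~\ref{dual} and Proposition~\ref{gap} give
\[
\|u\|_3^2\le\ip u{\nabla\vartheta}_3+C\epsilon\N^2\lesssim\ip{\bL u}u_3^{1/2}\big(\|u\|_3+\epsilon\N\big)+\epsilon\N^2 ,
\]
so $\|u\|_3^2\lesssim\F_0+\epsilon\N^2$. The same bound holds for $\|v-u\|_3^2$, because $\ip vx_3=\ip v\xi_3+O(\epsilon\N)$.
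\end{proof}

\subsection{Energy estimates and proof of the main theorem}

\begin{proposition}\label{high}
Under \eqref{boot}, with $\epsilon$ small, there is a function $\E(s)$ with
\[
c\N^2-C\|v\|_3^2\le\E\le C\N^2,\qquad\E'\le-c\N^2+C\|v\|_3^2 .
\]
\end{proposition}

\begin{proof}
Use case (b) of Proposition~\ref{energy}. Since $\omega[v]=0$, we have $\Curl v=(\nabla v)^T\nabla\theta-(\nabla\theta)^T\nabla v$, and so $\|\Curl v\|_{X_4^m}\lesssim\epsilon\N$. Thus $\E_I\ge d_I^2-C\epsilon\N^2$, and \eqref{Eineq} gives
\[
\E_I'+\nu d_I^2\le C\sum_{j(K)<j(I)}d_K^2+C\|v\|_{X^m}^2+C\epsilon\N^2 .
\]
Let $\E=\sum_{|I|\le m}\kappa^{j(I)}\E_I$. For a small fixed $\kappa>0$, the sums over $K$ are absorbed on the left. As $\N^2\lesssim\sum d_I^2+\|v\|_{X^m}^2$, we obtain for small $\epsilon$
\[
\E\ge c\N^2-C\|v\|_{X^m}^2,\qquad\E'\le-c\N^2+C\|v\|_{X^m}^2 .
\]
By \eqref{ehrling}, $\|v\|_{X^m}$ may be replaced by $\|v\|_3$ after changing the constants.
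\end{proof}

Put $\varkappa=(E_n(0)+Z_n(0)^2)^{1/2}$. Choose $\Lambda$ large and then $\epsilon$ small. Propositions~\ref{low} and~\ref{high} give $\E+\Lambda\F\sim\N^2$ and $(\E+\Lambda\F)'\le-c\N^2$. Since $\partial_s\theta=v$, we conclude that on $[0,s_1]$
\begin{equation}\label{decay}
\N(s)\lesssim\varkappa e^{-cs},\qquad\|\theta(s)\|_{Y^m}\lesssim\varkappa .
\end{equation}
This is the stability estimate. The next two lemmas supply the remaining terms of $E_n$ and $Z_n$.

\begin{lemma}\label{time}
Under \eqref{boot}, with $\epsilon$ small, $E_n\lesssim\N^2$.
\end{lemma}

\begin{proof}
Let $\N_a=\|\partial_s^av\|_{Y^{m-a}}+\|\partial_s^{a+1}v\|_{X^{m-a}}$, so that $\N_0=\N$. We have $\|\theta\|_{\mathbb Y^m}\lesssim\epsilon$. By \eqref{quad} in the spaces with time derivatives,
\[
\|\partial_s^2v+\mu\partial_sv+\bL v\|_{\mathbb X^{m-1}}\lesssim\epsilon E_n^{1/2}.
\]
For $a<m$, the operator $\bL:Y^{m-a}\to X^{m-a-1}$ is bounded and $X^{m-a}\subset Y^{m-a-1}$. Hence $\N_{a+1}\lesssim\N_a+\epsilon E_n^{1/2}$. Iterate, sum over $a$, and absorb the last term.
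\end{proof}

By \eqref{split}, only the terms $\|\Omega^\beta\theta\|_3$ with $|\beta|=n$ are left. In \cite{HJL}, $Z_n$ is estimated by integrating in time. That does not appear to cover these terms, since $E_n$ controls $\Omega^\beta v$ only with the weight $w^4$. We use a div--curl argument instead.

\begin{lemma}\label{top}
Under \eqref{boot}, with $\epsilon$ small, $\|\Omega^\beta\theta\|_3\lesssim\varkappa$ for $|\beta|=n$.
\end{lemma}

\begin{proof}
Write $\Omega^\beta=\Omega_i\Omega^{\beta'}\Omega_k$, and put $f=\Omega^{\beta'}\Omega_k\theta$, $\zeta=\Omega_if$ and $u=F^{-1}f$. By \eqref{decay}, $\|f\|_{Y^0}\lesssim\varkappa$. By \eqref{sup}, the fields $\nabla F$ and $w\nabla^2F$ are bounded, and hence so are $\nabla\A$ and $\nabla a$.

\emph{The divergence.} Rotation invariance gives $\Omega_k\Sigma(\nabla\theta)=\A\nabla\Omega_k\theta$. Therefore
\[
\Omega^{\beta'}\Omega_k\bP(\theta)=\bP'(\theta)f-\D_0\Rm,\qquad\Rm=[\Omega^{\beta'},\A]\nabla\Omega_k\theta .
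\]
The left side is $O(\varkappa)$ in $\|\cdot\|_3$, by \eqref{eq}, \eqref{decay} and Lemma~\ref{gravity}. We have $\partial_l\Rm=[\partial_l\Omega^{\beta'},\A]\nabla\Omega_k\theta-(\partial_l\A)\nabla f$, so \eqref{kp} gives $\|\Rm\|_4+\|\nabla\Rm\|_5\lesssim\varkappa$. Thus $\|\bP'(\theta)f\|_3\lesssim\varkappa$. The function $\sigma=w^{-2}\dv(w^3u)$ satisfies $\|\sigma\|_3\lesssim\|f\|_{Y^0}$, so \eqref{good} yields $\|\nabla\sigma\|_3\lesssim\varkappa$. In particular
\begin{equation}\label{topdiv}
\|w^{-2}\dv(w^3\Omega_iu)\|_3=\|\Omega_i\sigma\|_3\lesssim\varkappa,\qquad\|\Omega_iu-F^{-1}\zeta\|_3\lesssim\varkappa .
\end{equation}

\emph{The curl.} Write $\equiv$ for equality modulo gradients. Apply $\Omega^\beta$ to $F^Tv\equiv0$:
\[
\partial_s(F^T\zeta)\equiv(\nabla v)^T\zeta-\sum(\nabla\Omega^{\beta_1}\theta)^T\Omega^{\beta_2}v ,
\]
where the sum is over the splittings of $\beta$ with $|\beta_1|\ge1$. Since $(\nabla g_1)^Tg_2\equiv-(\nabla g_2)^Tg_1$, we may put the gradient in each term on the factor with at most $n/2$ angular derivatives. That factor is then estimated by \eqref{sup}, and each term is $O(Z_n\N)$ in $\|\cdot\|_3$. Integrating in time with \eqref{decay}, we find at each time a function $\vartheta$ such that
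\begin{equation}\label{topcurl}
\|F^T\zeta-\nabla\vartheta\|_3\lesssim\varkappa .
\end{equation}

By \eqref{topdiv}, \eqref{topcurl} and Lemma~\ref{dual},
\[
\|\zeta\|_3^2=\ip{F^{-1}\zeta}{F^T\zeta}_3=\ip{\Omega_iu}{\nabla\vartheta}_3+O(\varkappa\|\zeta\|_3+\varkappa^2)\lesssim\varkappa\|\zeta\|_3+\varkappa^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Fix $\epsilon$ as above, with $\epsilon^2\le\epsilon_1$. By \eqref{decay} and Lemmas~\ref{time} and~\ref{top}, estimate \eqref{concl} holds on every interval $[0,s_1]$ on which \eqref{boot} holds, with a constant $C\ge1$ independent of $s_1$. Let $\epsilon_0=\epsilon^2/(C_0C)$. Theorem~\ref{lwp1} gives \eqref{boot} on $[0,T]$. If \eqref{boot} holds on $[0,s_1]$, then \eqref{concl} and Theorem~\ref{lwp1} extend the solution, and \eqref{boot}, to $[0,s_1+T]$. So the solution is global and satisfies \eqref{concl}. Uniqueness follows from local uniqueness.
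\end{proof}

\section{Stability of linearly expanding stars}\label{S4}

\subsection{Formulation and statement of the result}

Now $\lambda$ grows linearly, so $t\in[0,\infty)$ corresponds to a \emph{bounded} interval
\[
0\le s<s_*=\int_0^\infty\lambda^{-3/2}dt<\infty .
\]
The coefficient $\mu=\frac12\lambda^{1/2}\dot\lambda$ tends to $+\infty$ as $s\to s_*$, but we only use that it is bounded below. Let
\[
\N=\|\theta\|_{Y^n}+\|v\|_{X^n},\qquad E_n=\N^2+\|\omega[v]\|_{X_4^n}^2 .
\]
For small $\theta$ this is equivalent to the energy $E_n$ of \cite[\S4.1.2]{HJL}. Indeed, that paper uses the time $d\tau=dt/\lambda$ and measures $\lambda^{1/2}\partial_\tau\theta$, which is our $v$. Its Lagrangian curl of $v$ is $F^{-T}\omega[v]F^{-1}$. By Lemma~\ref{prod}, this field has $X_4^n$ norm comparable to that of $\omega[v]$, and its $X_4^{n-1}$ norm is $O(\N)$.

\begin{theorem}\label{main2}
Let $n\ge21$. For each linearly expanding star there are $\epsilon_0,C>0$ with the following property. If $E_n(0)\le\epsilon_0$, then \eqref{eq} has a solution for all $t\ge0$, unique among solutions with finite $E_n$, and $E_n\le CE_n(0)$ at all times.
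\end{theorem}

The local theory is again that of \cite{JM,HJ3}, in the form adopted in \cite[\S4.1.2]{HJL}.

\begin{theorem}[Local well-posedness]\label{lwp2}
Let $n\ge21$. Data with small $E_n(s_0)$ have a unique solution of finite energy on an interval $[s_0,s_0+T]$, where $E_n\le C_0E_n(s_0)$. The time $T>0$ is uniform for $s_0$ in compact subsets of $[0,s_*)$.
\end{theorem}

\subsection{Vorticity estimates}

\begin{lemma}\label{vort}
If $E_n\le\epsilon^2$ with $\epsilon$ small, then for $|I|\le n$
\[
\|\partial_s(\omega[\theta_I])\|_{4+j}\lesssim\|\omega_0\|_{X_4^n}+\epsilon\N .
\]
\end{lemma}

\begin{proof}
From the definition of $\omega$,
\[
\partial_s(\omega[\theta_I])=D^I(\omega[v])+H-H^T,\qquad H=(\nabla v)^T\nabla\theta_I-[D^I,(\nabla\theta)^T]\nabla v .
\]
The first term is $\lambda^{-1/2}D^I\omega_0$ by \eqref{cauchy}, and $\lambda$ is bounded below. Since $\|\nabla v\|_{X_4^{n-1}}\lesssim\N$, Lemma~\ref{prod} gives $\|H\|_{4+j}\lesssim\N^2$.
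\end{proof}

\subsection{Energy estimates and proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose $E_n\le\epsilon^2$ on $[0,s_1]$. Use case (a) of Proposition~\ref{energy} with $m=n$, and put
\[
\E=\|\theta\|_{X^n}^2+\sum_{|I|\le n}\Big(\E_I+\|\omega[\theta_I]\|_{4+j}^2\Big).
\]
Since $|\omega[\theta_I]-\Curl\theta_I|\lesssim\epsilon|\nabla\theta_I|$, \eqref{Eequiv} shows that $\E\sim\N^2$ for small $\epsilon$. Inequality \eqref{Eineq}, the lower bound on $\mu$ and Lemma~\ref{vort} give
\[
\E'\le C\E+C\|\omega_0\|_{X_4^n}^2 .
\]
Gr\"onwall's lemma yields $\N^2\lesssim e^{Cs_*}E_n(0)$. With \eqref{cauchy}, this gives $E_n\le CE_n(0)$ on $[0,s_1]$, with $C$ independent of $s_1$. Take $\epsilon_0=\epsilon^2/(C_0C)$. As in the proof of Theorem~\ref{main1}, Theorem~\ref{lwp2} continues the solution, with this bound, over every compact subinterval of $[0,s_*)$.
\end{proof}

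\appendix
\section{Hardy--Poincar\'e inequality and embeddings}

Let $k\ge0$. Hardy's inequality \cite{Ku} states that
\[
\int_0^R(R-r)^kg^2dr\le\frac4{(k+1)^2}\int_0^R(R-r)^{k+2}g'^2dr
\]
for locally absolutely continuous $g$ vanishing near $r=0$. Apply it along rays to $f\in H^1_{\rm loc}(B)$, multiplied by a cut-off that vanishes for $r\le R/4$ and equals $1$ for $r\ge R/2$. Together with the Poincar\'e inequality on $\{r<R/2\}$, this gives
\begin{equation}\label{hardy}
\|f\|_k\lesssim\|\nabla f\|_{k+2}+\|f\|_{k+2},\qquad\|f-\bar f\|_k\lesssim\|\nabla f\|_{k+2},
\end{equation}
where $\bar f$ is the mean of $f$ over $\{r<R/2\}$.

\begin{lemma}\label{dual}
If $\|u\|_3$ and $\|\nabla\vartheta\|_3$ are finite, then
$|\ip u{\nabla\vartheta}_3|\lesssim\|w^{-2}\dv(w^3u)\|_3\|\nabla\vartheta\|_3$.
\end{lemma}

\begin{proof}
By \eqref{hardy} we may assume $\|\vartheta\|_1\lesssim\|\nabla\vartheta\|_3$. Let $\chi_\kappa$ be a cut-off with $\chi_\kappa=0$ for $w\le\kappa$, $\chi_\kappa=1$ for $w\ge2\kappa$, and $|\nabla\chi_\kappa|\lesssim1/w$. Integration by parts gives
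\[
\Big|\int\chi_\kappa w^3u\cdot\nabla\vartheta\Big|\lesssim\|w^{-2}\dv(w^3u)\|_3\|\vartheta\|_1+\|u\|_3\|\vartheta\mathbf 1_{w\le2\kappa}\|_1 .
\]
Let $\kappa\to0$.
\end{proof}

\begin{lemma}\label{prod}
For every $I$,
\begin{equation}\label{sup}
\|w^{\lfloor j/2\rfloor}f_I\|_{L^\infty}\lesssim\|f\|_{X_4^{|I|+9}} .
\end{equation}
For $m\ge19$ the space $X_4^m$ is a Banach algebra, and
\begin{equation}\label{kp}
\|[D^I,f]g\|_{4+j}\lesssim\|f\|_{X_4^m}\|g\|_{X_4^{m-1}},\qquad|I|\le m .
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\lfloor j/2\rfloor$. By the embedding $H^2\subset L^\infty$ and repeated use of \eqref{hardy},
\[
\|w^pf_I\|_{L^\infty}\lesssim\|w^pf_I\|_{H^2}\lesssim\sum_{i\le2}\|\nabla^if_I\|_{2p}\lesssim\sum_{i\le9}\|\nabla^if_I\|_{2p+14}.
\]
Since $2p+14\ge4+j+i$ for $i\le9$, this proves \eqref{sup}. Each term $f_{K}\,g_{K'}$ in the Leibniz expansion of $D^I(fg)$ has $j(K)+j(K')=j$, and one of its factors has at most $\lfloor m/2\rfloor$ derivatives. As $\lfloor m/2\rfloor+9\le m-1$, we can estimate that factor by \eqref{sup} and the other one in its own weighted $L^2$ norm. In the commutator, only terms with $|K'|\le m-1$ occur.
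\end{proof}

\begin{lemma}\label{dense}
The space $C^\infty(\bar B)$ is dense in $X_k^m$ and in $Y^m$. The space $C_c^\infty(B)$ is dense for the norm $\|g\|_{3+j}+\|\nabla g\|_{4+j}$. For every $\eta>0$,
\begin{equation}\label{ehrling}
\|f\|_{X^m}\le\eta\|f\|_{Y^m}+C_\eta\|f\|_3 .
\end{equation}
\end{lemma}

\begin{proof}
The dilations $f\mapsto f(\kappa\,\cdot)$ commute with the $\Omega_i$ and converge strongly to the identity in each $\|\cdot\|_k$ as $\kappa\uparrow1$. Mollifying the dilated functions proves the first claim. Next, \eqref{hardy} gives $\|g\|_{2+j}\lesssim\|g\|_{3+j}+\|\nabla g\|_{4+j}$. This shows that $\chi_\kappa g\to g$ as $\kappa\to0$, for the cut-offs of Lemma~\ref{dual}, which proves the second claim. It also shows that the contribution of $\{w\le\kappa\}$ to $\|f\|_{X^m}^2$ is $O(\kappa\|f\|_{Y^m}^2)$. On the rest of $B$, interpolate $H^m$ between $L^2$ and $H^{m+1}$. This gives \eqref{ehrling}.
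\end{proof}

\end{document}
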